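\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\rb}{\bar\rho}
\newcommand{\nt}{\natural}
\newcommand{\ls}{\lesssim}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}

\title{Global Stability of Vortex Sheets for the Multi-Dimensional Compressible Quantum Navier--Stokes Equations with Large Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
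\maketitle

\begin{abstract}
We study planar vortex sheets for the quantum Navier--Stokes system with equal viscosity and capillarity constants on the cylinder $\R\times\T$, where $\T$ is a flat torus of dimension $N-1$. Let
\[
\gamma\in(1,\infty)\ \text{ for }N=2,\qquad \gamma\in(1,3)\ \text{ for }N=3 .
\]
We prove that every Sobolev perturbation of the viscous sheet with density bounded away from zero generates a unique global strong solution. The density has time-independent upper and positive lower bounds, the flow becomes planar exponentially fast, and it converges uniformly to the error-function layer. The velocity jump, the periods and the size of the perturbation are all arbitrary. The main step is a time-independent energy bound. It follows from a flux estimate for an odd entropy of the one-dimensional Euler equations, applied to the normal component of the effective velocity and weighted in the mean mass coordinate. To our knowledge, this is the first stability theorem for vortex sheets in a compressible viscous fluid that has no smallness assumption.
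\end{abstract}

\section{Introduction}

The isentropic quantum Navier--Stokes (QNS) equations describe a viscous gas with a capillary stress of Bohm type:
\begin{equation}\label{qns}
\left\{\begin{aligned}
&\rho_t+\dv(\rho u)=0,\\
&(\rho u)_t+\dv(\rho u\otimes u)+\nabla p
=\nu\dv\big(\rho(\nabla u+\nabla u^{T})\big)+\kappa^2\dv(\rho\nabla^2\log\rho).
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho$ and the velocity $u$, and $p=\rho^\gamma$. We assume $\nu=\kappa>0$. The spatial domain is $\Omega=\R\times\T$, where $\T$ is any flat torus of dimension $N-1$, $N=2,3$, and we write $x=(x_1,x')$.

A planar vortex sheet is an Euler flow made of two constant states with the same density and normal velocity but different tangential velocities. After a Galilean transformation and a scaling, which changes $\T$, we may suppose that $\nu=\kappa=1$ and that the states are $(1,\pm J)$, where $J\in\R^N$ and $J_1=0$. Viscosity spreads the sheet into the exact solution
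\begin{equation}\label{vs}
\rho=1,\qquad u=u^{\rm vs}(x_1,t):=J\erf\Big(\frac{x_1}{2\sqrt t}\Big)
\end{equation}
of \eqref{qns}. We consider initial data with the same far field,
\begin{equation}\label{data}
(\rho,u)|_{t=0}=(\rho_0,u_0),\qquad (\rho_0,u_0)\to(1,\pm J)\quad\text{as }x_1\to\pm\infty .
\end{equation}

We work with the effective velocity \cite{BDL,Jun2}
\[
v=u+g,\qquad g=\nabla\log\rho .
\]
In terms of $\rho$ and $m=\rho v$, system \eqref{qns} is the Euler system with artificial viscosity,
\begin{equation}\label{par}
\rho_t+\dv m=\Delta\rho,\qquad m_t+\dv\Big(\frac{m\otimes m}{\rho}\Big)+\nabla p=\Delta m .
\end{equation}

Inviscid vortex sheets are subject to the Kelvin--Helmholtz instability \cite{Miles,FM}. In two dimensions, sufficiently supersonic sheets are stable for a short time \cite{CS}. For the compressible Navier--Stokes equations on $\R\times\T$, Huang--Xin--Xu--Yuan \cite{HXXY} proved that a viscous layer of any amplitude is asymptotically stable if it is wide enough and the perturbation is small. Yuan--Zhao \cite{YZ} treated layers of any width at small Mach number. They allow a large perturbation in the planar part of the tangential velocity, while the other components are small. These results do not apply once a Kelvin--Helmholtz wave has reached finite amplitude. For two-dimensional incompressible flow on a cylinder, Gallay--Slijep\v{c}evi\'c \cite{GS} showed that every bounded solution becomes laminar. Whether a compressible shear layer returns to \eqref{vs} after an arbitrary disturbance appears to have remained open, for any choice of viscosity.

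For the QNS system, large strong solutions were constructed by Huang--Meng--Zhang \cite{HMZ} on the torus, by Huang--Gu--Lei \cite{HGL} near a constant state at infinity, by Gu--Huang--Lei \cite{GHL} with far-field vacuum, and by Li--L\"u--Zhou \cite{LLZ} in convex domains, where the three-dimensional range is $\gamma<3$. Huang--Meng \cite{HM} obtained a time-independent upper bound for the density on the torus. These works concern solutions of finite energy. A vortex sheet, by contrast, can supply an unlimited amount of kinetic energy to a perturbation.

The purpose of this paper is to prove that, for \eqref{qns}, it supplies only a finite amount, and that \eqref{vs} attracts all solutions.

We first fix the notation. The measure on $\T$ has total mass one, and $\int$ means the integral over $\Omega$. A prime on a vector, or on $\nabla$ and $\dv$, denotes the tangential part. For a function $h$ we set
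\[
\bar h=\int_\T h\,dx',\qquad \tilde h=\frac{\overline{\rho h}}{\rb},\qquad h^\nt=h-\tilde h .
\]
Thus
\begin{equation}\label{favre}
\overline{\rho h^\nt}=0,\qquad \overline{\rho|h^\nt|^2}\le\overline{\rho|h-\bar h|^2},\qquad
\overline{\rho|h^\nt|^q}\le2^q\,\overline{\rho|h|^q}\quad(q\ge1).
\end{equation}
We write $h_1\ls h_2$ for $h_1\le Ch_2$. In Lemmas \ref{gn} and \ref{ent} and in Section 3, constants depend only on $\gamma$, $\T$ and $|J|$. Elsewhere they may also depend on the initial data. Finally, $u^*=J\erf(x_1)$.

Our main result is the following.

\begin{theorem}\label{main}
Assume that
\begin{equation}\label{gam}
\gamma\in(1,\infty)\ \text{ if }N=2,\qquad \gamma\in(1,3)\ \text{ if }N=3 .
\end{equation}
Let $\T$ and the tangential vector $J$ be arbitrary, and let
\begin{equation}\label{hyp}
\inf_\Omega\rho_0>0,\qquad \rho_0-1\in H^3(\Omega),\qquad u_0-u^*\in H^2(\Omega).
\end{equation}
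Then \eqref{qns}, \eqref{data} has a unique global strong solution: for every $T>0$,
\begin{equation}\label{class}
\left\{\begin{aligned}
&\textstyle\inf_{\Omega\times[0,T]}\rho>0,\qquad \rho-1\in C([0,T];H^3)\cap L^2(0,T;H^4),\\
&u-u^*\in C([0,T];H^2)\cap L^2(0,T;H^3).
\end{aligned}\right.
\end{equation}
There are constants $C,\alpha>0$, independent of time, such that
\begin{gather}
C^{-1}\le\rho\le C,\qquad |u|\le C\qquad\text{on }\Omega\times[0,\infty),\label{unif}\\
\|(\rho-\rb,\,u-\bar u)(t)\|_{L^\infty}\le Ce^{-\alpha t},\label{expo}
\end{gather}
and
\begin{equation}\label{conv}
\lim_{t\to\infty}\|(\rho-1,\,u-u^{\rm vs})(t)\|_{L^\infty}=0 .
\end{equation}
\end{theorem}

\begin{remark}
Since $J$ and $\T$ are arbitrary, so are the Mach and Reynolds numbers of the sheet. The perturbation needs no spatial weight and no condition on its mass. The case $J=0$ is included.
\end{remark}

\begin{remark}
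The theorem is equally a statement about the parabolic regularization \eqref{par} of the Euler equations. It does not cover $\nu\ne\kappa$, or the constant viscosities of \cite{HXXY,YZ}. For those systems the question remains open.
\end{remark}

We now explain the proof.

First, as in \cite{YZ}, we compare the solution with a layer of large initial width $\ell_0$. Its slope is of order $\ell_0^{-1}$, but the perturbation then has energy of order $\ell_0$. Energy is produced at a rate given by the slope times the Reynolds stress. Near vacuum the weighted Poincar\'e inequality fails, and the only evident bound for this stress is the energy itself. The two factors cancel, and no small parameter is left.

Next, we write the reference layer in the mass coordinate of $\rb$. This removes its interaction with the mean normal velocity. Two errors remain: the Reynolds stress, and a term caused by the dependence of the diffusivity on $\rb$. Both are of the borderline size just described.

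The gain comes from the fact that sound waves and fast jets cannot stay in the layer. To express this, we apply to $(\rho,v_1)$ the odd entropy of Lions--Perthame--Tadmor \cite{LPT}, which Chen--Perepelitsa \cite{CP} used for viscous flows in one dimension. We multiply it by a monotone weight, in the spirit of Goodman's estimate for transversal waves \cite{Good}. In the mass coordinate, its flux controls both the density perturbation and the \emph{cube} of the fluctuation of $v_1$. It is not an entropy in several dimensions, and the defect costs a factor $\ell_0^{\beta}$. We can afford any $\beta<1/2$, and \eqref{gam} provides such a $\beta$.

Finally, the energy bound gives time integrability of a power of $\|\rho\|_{L^\infty}$, the kind of information that yields the range $\gamma<3$ in \cite{LLZ}. We insert it into the maximum principle of \cite{GHL} to obtain global existence. The finiteness of the total dissipation then gives the uniform bounds and the convergence.

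Section 2 contains the local theory and the entropy. The uniform energy estimate is proved in Section 3. Section 4 bounds the density on finite time intervals, Section 5 gives time-independent high-order estimates, and Section 6 proves Theorem \ref{main}.

\section{Preliminaries}

We begin with the standard local theory for \eqref{par}.

\begin{lemma}\label{loc}
Under \eqref{hyp}, there is a unique maximal solution on an interval $[0,T^*)$ that satisfies \eqref{class} for all $T<T^*$. Moreover, $(\rho-1,v-u^*)\in C^\infty((0,T^*);H^k)$ for all $k$. If $\rho$, $\rho^{-1}$ and $v$ are bounded on $\Omega\times[0,T^*)$, then $T^*=\infty$, and every derivative of $(\rho,v)$ is bounded on $\Omega\times[1,\infty)$.
\end{lemma}

\begin{proof}
System \eqref{par} has the form $U_t-\Delta U=-\dv\mathbb F(U)$, where $U=(\rho,m)$ and $\mathbb F$ is smooth for $\rho>0$. The state $U^*=(1,u^*)$ satisfies $\dv\mathbb F(U^*)=0$ and $\nabla U^*\in H^k$ for all $k$. Since $H^2$ is an algebra contained in $L^\infty$, the contraction principle gives a unique local solution with $U-U^*\in C_tH^2\cap L^2_tH^3$, smooth for $t>0$. The extra derivative of $\rho$ comes from $\rho_t-\Delta\rho=-\dv m\in L^2_tH^2$. While $\rho$, $\rho^{-1}$ and $m$ are bounded, Moser's composition inequality gives $\frac d{dt}\|U-U^*\|_{H^2}^2\ls1+\|U-U^*\|_{H^2}^2$, so the solution continues. The last assertion is interior $L^q$ and Schauder regularity for the heat equation.
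\end{proof}

The following inequality will be applied on cells of unit length.

\begin{lemma}\label{gn}
Let $\sigma=2/3$ if $N=3$, and $0<\sigma\le2/3$ if $N=2$. On $[0,1]\times\T$,
\[
\osc h\ls\|\nabla h\|_{L^4}^{\sigma}\|\nabla h\|_{L^2}^{1-\sigma}\le\|\nabla h\|_{L^4}.
\]
\end{lemma}

\begin{proof}
We may assume that $h$ has mean zero. If $N=3$, combine the Gagliardo--Nirenberg inequality $\|h\|_{L^\infty}\ls\|h\|_{W^{1,4}}^{2/3}\|h\|_{L^6}^{1/3}$ with the Sobolev--Poincar\'e inequality. If $N=2$, use Morrey's inequality with the exponent $q>2$ given by $1/q=\sigma/4+(1-\sigma)/2$.
\end{proof}

Put
\[
\theta=\frac{\gamma-1}2,\qquad a=\frac{\sigma+2\gamma(1-\sigma)}{2-\sigma},\qquad
\beta=\frac{2\gamma-1-a}{2\gamma},\qquad \delta=\frac{1-2\beta}8 .
\]
The number $a$ equals $1+\theta$ for $\sigma=2/3$ and increases to $\gamma$ as $\sigma\to0$. By \eqref{gam} we can fix an admissible $\sigma$ with $a>\gamma-1$. Then
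\begin{equation}\label{exps}
1+\theta\le a\le\gamma,\qquad \theta/\gamma\le\beta<1/2,\qquad\delta>0 .
\end{equation}
We also set
\[
c=c(\rho)=\frac{\sqrt\gamma}{\theta}\rho^\theta,\qquad H(\rho)=\frac{\rho^\gamma-1-\gamma(\rho-1)}{\gamma-1}.
\]
The function $H$ is convex, $H''|\nabla\rho|^2=\rho|\nabla c|^2=\gamma\rho^\gamma|g|^2$, and
\begin{equation}\label{Hb}
\rho^\gamma\ls1+H,\qquad(\rho^{\gamma/2}-1)^2+\rho(\rho^\theta-1)^2\ls H .
\end{equation}

The last lemma collects the properties of the odd entropy of \cite{LPT,CP}, normalized at the state $(1,0)$.

\begin{lemma}\label{ent}
There are a constant $b>0$ and $C^2$ functions $f$, $Q$ of $(\rho,v_1)$ such that, with $\eta=\rho f$ and $P=\rho^2f_\rho$, smooth solutions of \eqref{par} satisfy
\begin{equation}\label{enteq}
\eta_t+\partial_1(v_1\eta+Q)+\dv'(\eta v')+P\dv'v'=\Delta\eta-\Xi .
\end{equation}
With $\Gamma=|\nabla v_1|+|\nabla c|$, the following bounds hold.
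\begin{enumerate}
\item[\rm(i)] $|\eta|\ls\rho v_1^2+H$, $\ |\Xi|\ls\rho\Gamma^2$, and $|\nabla f|\ls(|v_1|+|\rho^\theta-1|)\Gamma$.
\item[\rm(ii)] $|P|\ls\rho^\gamma$ and $|\nabla P|\ls\rho^{1+\theta}\Gamma$.
\item[\rm(iii)] $f=v_1|v_1|-bv_1+f_0$, where $|f_0|\ls\rho^{2\theta}$ and $|\nabla f_0|\ls\rho^\theta\Gamma$.
\item[\rm(iv)] $Q\gtrsim H(\rho)$. Near $(\rho,v_1)=(1,0)$, also $v_1\eta+Q\gtrsim(\rho-1)^2+v_1^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu$ be the probability measure on $[-1,1]$ proportional to $(1-s^2)^\lambda ds$, where $\lambda=\frac{3-\gamma}{2(\gamma-1)}>-\frac12$, and let
\[
F(c,z)=\int_{-1}^1(z+cs)|z+cs|\,d\mu(s).
\]
For $c>0$ this function is $C^2$, and its second derivatives are bounded by $2$. Since $\mu$ is even, we have $F(c,0)=0$, $F_c(0,z)=0$ and
\begin{equation}\label{Fz}
F_z(c,z)=2\int_{-1}^1|z+cs|\,d\mu\ge F_z(c,0)=:b\rho^\theta\qquad(c=c(\rho)).
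\end{equation}
It follows that
\begin{equation}\label{Fb}
\begin{gathered}
|F_c|\le2\min\{c,|z|\},\qquad|F-b\rho^\theta z|\le z^2,\qquad|F_z-b\rho^\theta|\le2|z|,\\
\big|F-z|z|\big|\le c^2,\qquad\big|F_z-2|z|\big|\le2c .
\end{gathered}
\end{equation}
Define $f(\rho,z)=F(c(\rho),z)-bz$, so that $P=\theta\rho cF_c$. An integration by parts in $s$ gives $F_{cc}+\frac{1+\theta}{\theta c}F_c=F_{zz}$, which is the relation $P_\rho=p'f_{zz}$. Hence
\[
Q(\rho,z)=\int_0^\rho p'(r)f_z(r,z)\,dr-\int_0^1p'(r)f_z(r,0)\,dr
\]
satisfies $Q_\rho=p'f_z$ and $Q_z=P$. These two relations say that $(\eta,z\eta+Q)$ is an entropy pair for the one-dimensional Euler equations.

The vector $Y=(\rho,\rho v_1)$ solves
\[
Y_t+\partial_1(\rho v_1,\rho v_1^2+p)+\dv'(Y\otimes v')=\Delta Y .
\]
Multiply by $\nabla_Y\eta$ and use $Y\cdot\nabla_Y\eta-\eta=P$. This gives \eqref{enteq}, with
\[
\Xi=\rho F_{zz}(|\nabla v_1|^2+|\nabla c|^2)+2\rho F_{cz}\nabla c\cdot\nabla v_1 .
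\]
Assertions (i)--(iii) now follow from \eqref{Fb} and \eqref{Hb}. By \eqref{Fz},
\[
Q(\rho,z)\ge Q(\rho,0)=b\int_1^\rho p'(r)(r^\theta-1)\,dr\gtrsim H(\rho).
\]
At $(1,0)$ the function $Q$ and its gradient vanish, and its Hessian is $b\theta\operatorname{diag}(\gamma,1)$. Since $z\eta$ vanishes there to third order, (iv) follows.
\end{proof}

\section{Uniform energy estimate}

Let $(\rho,u)$ be the solution given by Lemma \ref{loc}. Its mean mass coordinate is
\[
y(x_1,t)=\int_0^{x_1}\rb(z,t)\,dz-\int_0^t\overline{\rho u_1}(0,s)\,ds,\qquad
\partial_1y=\rb,\quad\partial_ty=-\rb\,\tilde u_1 .
\]
For each $t<T^*$ this is an increasing diffeomorphism of $\R$. Given $\ell_0\ge1$, define
\[
W(y,t)=\erf\Big(\frac y{2\sqrt{t+\ell_0^2}}\Big),\qquad V=JW(y(x_1,t),t),\qquad w=v-V .
\]
Then $W_t=W_{yy}$, $w_1=v_1$ and $\dv'w'=\dv'v'$. We write $Z=(w,g)$, $\omega=J\cdot w$ and
\[
\begin{aligned}
e&=\tfrac12\rho|Z|^2+H(\rho),& E(t)&=\textstyle\int e,\\
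d&=\rho|\nabla Z|^2+\rho|\nabla c|^2+\rho|g|^4,\qquad& D(t)&=\textstyle\int d .
\end{aligned}
\]
Energy is produced by the two quantities
\[
\cR=\int\rb\,W_y\,\rho\,(|v_1^\nt|+|g^\nt|)|Z^\nt|,\qquad
\cM[B]=-\int\rho\,\omega B_y-\int\rb\,B\,\rho\,\partial_1\omega ,
\]
where $B$ is a function of $(y,t)$.

\begin{lemma}\label{en}
There is $c_0>0$ such that $E'+c_0D\le\cM[W_y]+C\cR$.
\end{lemma}

\begin{proof}
Let a dot denote $\partial_t+u\cdot\nabla$. We have
\[
\rho\dot v+\nabla p=\dv(\rho\nabla v),\qquad\rho\dot g_i=-\dv(\rho\,\partial_iu),\qquad
\dot V=J(W_{yy}+\rb\,W_yu_1^\nt),
\]
and $\rho_t+V\cdot\nabla\rho+\dv(\rho w)=\Delta\rho$, where $\dv V=0$. Testing with $w$, $g$ and $H'(\rho)$, and using \eqref{favre}, we obtain
\begin{align*}
\frac d{dt}\int\tfrac12\rho|w|^2+\int\rho|\nabla w|^2&=-\int w\cdot\nabla p+\cM[W_y]-\int\rb\,W_y\,\rho\,u_1^\nt\omega^\nt,\\
\frac d{dt}\int\tfrac12\rho|g|^2+\int\rho|\nabla g|^2&=\int\rho\nabla g:\nabla w+\int\rb\,W_y\,\rho\,J\cdot\nabla g_1,\\
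\frac d{dt}\int H+\int\rho|\nabla c|^2&=\int w\cdot\nabla p .
\end{align*}
Since $J$ is tangential, $\overline{\rho J\cdot g}=0$ and
\[
\overline{\rho J\cdot\nabla g_1}=-\overline{\rho g_1(J\cdot g)}=-\overline{\rho g_1^\nt(J\cdot g)^\nt}.
\]
As $u_1^\nt=v_1^\nt-g_1^\nt$, both covariance terms are bounded by $C\cR$. Add the three identities and absorb $\int\rho\nabla g:\nabla w$ by Young's inequality. It remains to recall the inequality $\int\rho|g|^4\ls\int\rho|\nabla g|^2$ (see \cite{Jun1}), which follows from $\int\rho|g|^4=-\int\rho\dv(|g|^2g)$.
\end{proof}

At a fixed time, divide $\Omega$ into the cells $\Omega_j=[j,j+1]\times\T$, $j\in\mathbb Z$, and put
\[
K_j=\max_{\Omega_j}\rho,\qquad d_j=\int_{\Omega_j}d,\qquad R=\sup_{x_1}\rb .
\]
We call $\Omega_j$ \emph{good} if $\rho\ge K_j/2$ on $\Omega_j$, and \emph{bad} otherwise. Good cells have a weighted Poincar\'e inequality, and bad cells dissipate a definite amount of energy.

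\begin{lemma}\label{cell}
{\rm(i)} On a good cell, $K_j^\gamma\ls1+E$, and $\int_{\Omega_j}\rho|h^\nt|^2\ls\int_{\Omega_j}\rho|\nabla h|^2$ for every $h$.

{\rm(ii)} On a bad cell, $K_j+K_j^a+\int_{\Omega_j}\rho|g|^2\ls d_j$.

{\rm(iii)} The function $\Sigma=(\overline{\rho^\gamma})^{1/2}$ satisfies $\|\Sigma-1\|_{L^\infty}^4\ls ED$. In particular, $R^{2\gamma}\ls1+ED$.

{\rm(iv)} For every bounded function $\Psi$ of $x_1$,
\[
\Big|\int\Psi P\dv'v'\Big|\ls\|\Psi\|_{L^\infty}(1+E)^\beta D .
\]
\end{lemma}

\begin{proof}
By \eqref{Hb}, $\int_{\Omega_j}\rho^\gamma\ls1+E$. This, \eqref{favre} and the Poincar\'e inequality on $\T$ give (i).

On a bad cell, $h=(\rho^{1/4}-(K_j/2)^{1/4})_+$ satisfies
\[
\osc h\gtrsim K_j^{1/4},\qquad\|\nabla h\|_{L^4(\Omega_j)}^4\ls d_j,\qquad
\|\nabla h\|_{L^2(\Omega_j)}^2\ls K_j^{1/2-\gamma}d_j .
\]
The two bounds in Lemma \ref{gn} give $K_j^a\ls d_j$ and $K_j\ls d_j$. Then $\int_{\Omega_j}\rho|g|^2\le(K_jd_j)^{1/2}\ls d_j$, which proves (ii).

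By \eqref{Hb}, $\|\Sigma-1\|_{L^2(\R)}^2\ls E$. Also $\|\partial_1\Sigma\|_{L^2(\R)}^2\le\int|\nabla\rho^{\gamma/2}|^2\ls D$. The one-dimensional Agmon inequality and $\rb^\gamma\le\Sigma^2$ give (iii).

For (iv) we use Lemma \ref{ent}(ii). On a good cell we replace $P$ by $P-\bar P$, which is allowed because $\dv'v'$ has zero mean on $\T$. By the Poincar\'e inequality, (i) and \eqref{exps},
\[
\int_{\Omega_j}|P-\bar P||\dv'w'|\ls K_j^\theta d_j\ls(1+E)^\beta d_j .
\]
On a bad cell, the definition of $\beta$ and (ii) give
\[
\int_{\Omega_j}\rho^{2\gamma-1}\ls K_j^{\gamma-1}\min\{K_j^\gamma,1+E\}\le K_j^a(1+E)^{2\beta}\ls(1+E)^{2\beta}d_j .
\]
Hence $\int_{\Omega_j}|P||\dv'w'|\ls(1+E)^\beta d_j$ by the Cauchy--Schwarz inequality. Summing over $j$ proves (iv).
\end{proof}

We now set up a continuity argument. Let
\[
E_0=\int\tfrac12\rho_0|v_0-J\operatorname{sgn}x_1|^2+\tfrac12\rho_0|g_0|^2+H(\rho_0),
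\]
where $v_0$ and $g_0$ are the initial values of $v$ and $g$. Changing variables from $x_1$ to $y$, we find $E(0)\le2E_0+C|J|^2\ell_0$. Thus, if $\ell_0\ge1+E_0$, then $E(0)\le M_0\ell_0$, where $M_0$ depends only on $|J|$. Fix
\[
M=4M_0(1+2/c_0),\qquad A=M\ell_0 .
\]
In the next three lemmas we assume that, for some $T<T^*$,
\begin{equation}\label{boot}
\sup_{[0,T]}E+\int_0^TD\,dt\le A .
\end{equation}
We work on one dyadic time interval. For an integer $k\ge0$, let
\[
\ell=2^k\ell_0,\qquad I=\{t\in[0,T]:\ell^2\le t+\ell_0^2\le4\ell^2\},\qquad
L=\ell^{1+\delta},\qquad\psi(y)=\frac L{L^2+y^2}.
\]
Then $|I|\le3\ell^2$, and on $I$ we have
\begin{equation}\label{wts}
1+E\ls A\ls\ell,\qquad 0<W_y\ls\min\{\ell^{-1},\ell^\delta\psi\},\qquad\psi\le L^{-1},\qquad L|\psi'|\le\psi .
\end{equation}
No constant below depends on $\ell_0$, $k$, $T$ or the initial data.

The following flux estimate is the main step of the paper.

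\begin{lemma}\label{flux}
Let $\cG(t)=\int\rb\,\psi(y)\big(\rho|v_1^\nt|^3+H(\rb)\big)$. Then $\int_I\cG\,dt\ls A\ell^\beta$.
\end{lemma}

\begin{proof}
Multiply \eqref{enteq} by $\Psi=\arctan(y/L)$. We have $\partial_1\Psi=\rb\psi$, $\partial_t\Psi=-\tilde u_1\rb\psi$ and $\partial_1\eta=\rho g_1f+\rho\,\partial_1f$. Since $v_1-g_1-\tilde u_1=u_1^\nt$, we obtain
\begin{equation}\label{mor}
\int\rb\psi\,(\rho u_1^\nt f+Q)=\frac d{dt}\int\Psi\eta+\int\Psi(P\dv'v'+\Xi)+\int\rb\psi\,\rho\,\partial_1f .
\end{equation}
By Lemmas \ref{ent}(i) and \ref{cell}(iv), $|\int\Psi\eta|\ls E$, and the last two terms are bounded by
\[
C\ell^\beta D+CL^{-1}R\sqrt{ED}.
\]
On the left, $\bar Q\gtrsim H(\rb)$ by Lemma \ref{ent}(iv) and Jensen's inequality. We split $f$ as in Lemma \ref{ent}(iii).

\medskip\noindent{\bf Step 1.} We extract the cubic term from $v_1|v_1|$. Write
\[
v_1|v_1|-\tilde v_1|\tilde v_1|=Sv_1^\nt,\qquad\tfrac12(|v_1|+|\tilde v_1|)\le S\le|v_1|+|\tilde v_1| .
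\]
In particular $S\ge|v_1^\nt|/2$. By \eqref{favre} and Young's inequality,
\[
\overline{\rho u_1^\nt v_1|v_1|}=\overline{\rho S(v_1^\nt-g_1^\nt)v_1^\nt}
\ge\tfrac12\overline{\rho S|v_1^\nt|^2}-\tfrac12\overline{\rho S|g_1^\nt|^2}
\ge\tfrac14\overline{\rho|v_1^\nt|^3}-C(\bar e\,\bar d)^{1/2}.
\]
In the last step we used $\overline{\rho S^2}\ls\bar e$ and $\overline{\rho|g_1^\nt|^4}\ls\bar d$. The error contributes at most $CL^{-1}R\sqrt{ED}$ to \eqref{mor}.

\medskip\noindent{\bf Step 2.} We show that $h=f_0-bv_1$ satisfies
\begin{equation}\label{rem}
\Big|\int\rb\psi\,\rho u_1^\nt h\Big|\ls D .
\end{equation}
On a good cell we replace $h$ by $h^\nt$. Since $|\nabla h|\ls(1+K_j^\theta)\Gamma$, Lemma \ref{cell}(i) bounds the contribution of the cell by
\[
CL^{-1}K_j(1+K_j^\theta)d_j\ls L^{-1}(1+E)d_j\ls d_j .
\]
On a bad cell we use $|f_0|\ls K_j^\theta\rho^\theta$, $\int_{\Omega_j}\rho^{1+2\theta}\ls1+E$ and the Cauchy--Schwarz inequality. The contribution is at most
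\[
CL^{-1}K_j(1+K_j^\theta)(1+E)\ls K_j+K_j^a\ls d_j ,
\]
by \eqref{exps} and Lemma \ref{cell}(ii). This proves \eqref{rem}.

\medskip\noindent{\bf Step 3.} Integrating \eqref{mor} over $I$ now gives
\[
\int_I\cG\,dt\ls A\ell^\beta+L^{-1}\int_IR\sqrt{ED}\,dt .
\]
By Lemma \ref{cell}(iii), $R\ls1+\sqrt{ED}$. The last integral is therefore at most $C(A|I|^{1/2}+A^2)\ls A\ell$, and the lemma follows.
\end{proof}

We use the cubic part of $\cG$ to control the Reynolds stress.

\begin{lemma}\label{rey}
There is $\delta_1>0$, depending only on $\gamma$ and $N$, such that
\[
\int_I\cR\,dt\ls\ell^{-\delta_1}\int_ID\,dt+A\ell^{-\delta}.
\]
\end{lemma}

\begin{proof}
Put $K_*=\ell^{\delta/2}$ and $\Lambda=\ell^{1/2-\delta}$. On $\Omega_j$ we have $\rb\,W_y\ls K_j/\ell$.

By Lemma \ref{cell}(i), a good cell contributes at most $C\ell^{-1}K_jd_j\ls\ell^{-1+1/\gamma}d_j$ to $\cR$.

By Lemma \ref{cell}(ii), a bad cell with $K_j>K_*$ contributes at most $C\ell^{-1}K_jE\ls K_j\ls K_*^{1-a}d_j$.

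On a bad cell with $K_j\le K_*$ we use
\[
(|v_1^\nt|+|g^\nt|)|Z^\nt|\ls K_*^{-1}|Z^\nt|^2+K_*\big(|g^\nt|^2+\Lambda^2\big)+K_*\Lambda^{-1}|v_1^\nt|^3 .
\]
By Lemma \ref{cell}(ii), the first term contributes at most $CK_*^{-1}\ell^{-1}K_jE\ls K_*^{-1}d_j$. The second contributes at most
\[
CK_*\ell^{-1}K_j(d_j+\Lambda^2K_j)\ls K_*^2\Lambda^2\ell^{-1}d_j=\ell^{-\delta}d_j .
\]
By \eqref{wts}, the third term, summed over all cells, contributes at most $CK_*\Lambda^{-1}\ell^\delta\cG$. Altogether,
\[
\cR\ls\ell^{-\delta_1}D+\ell^{-1/2+5\delta/2}\cG .
\]
Since $\beta=1/2-4\delta$, Lemma \ref{flux} completes the proof.
\end{proof}

The density part of $\cG$ controls the other production term.

\begin{lemma}\label{mis}
For every $\varepsilon\in(0,1)$,
\[
\int_I|\cM[W_y]|\,dt\le C(\varepsilon+\ell^{-\delta_1})\int_ID\,dt+C_\varepsilon A\ell^{-\delta}.
\]
\end{lemma}

\begin{proof}
Since $dy=\rb\,dx_1$, the Cauchy--Schwarz inequality gives
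\begin{equation}\label{crude}
|\cM[B]|\ls\sqrt E\,\|B_y\|_{L^2(dy)}+R\sqrt D\,\|B\|_{L^2(dy)} .
\end{equation}
Let $I_0$ be the set of $t\in I$ such that $1/2\le\rb\le2$ wherever $|y|\le L$, and let $I_1=I\setminus I_0$.

\medskip\noindent{\bf Step 1.} Let $t\in I_0$. Choose a smooth even cutoff $0\le\chi\le1$, equal to one on $[-\frac12,\frac12]$ and supported in $[-1,1]$, and put $B=\chi(y/L)W_y$. The Gaussian tail $W_y-B$ has $H^1(dy)$ norm $O(\ell^{-5})$. Since $R^2\ls1+ED$, \eqref{crude} gives
\[
|\cM[W_y-B]|\ls\ell^{-4}(1+D).
\]
For $B$ itself we integrate by parts, using
\[
-\int\rho\,\omega B_y=\int B\,\partial_1\tilde\omega,\qquad
\rb\,\partial_1\tilde\omega=\overline{\rho\,\partial_1\omega}+\overline{\rho g_1^\nt\omega^\nt}.
\]
This yields
\[
\cM[B]=\int B\,(\rb^{-1}-\rb)\,\rho\,\partial_1\omega+\int B\,\rb^{-1}\rho\,g_1^\nt\omega^\nt .
\]
On the support of $B$ we have $1/2\le\rb\le2$, hence $(\rb^{-1}-\rb)^2\ls H(\rb)$. Also $B^2\ls\ell^{\delta-1}\psi$. Therefore
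\[
|\cM[B]|\le\varepsilon D+C_\varepsilon\ell^{\delta-1}\cG+C\cR .
\]
By Lemmas \ref{flux} and \ref{rey}, the integral of $|\cM[W_y]|$ over $I_0$ obeys the stated bound.

\medskip\noindent{\bf Step 2.} We estimate the measure of $I_1$. First,
\begin{equation}\label{mid}
\int_{\{1/2\le\rb\le2\}}|\partial_1\rb|^2\ls\int_{\{1/2\le\rb\le2\}}\rho|g|^2\ls D .
\end{equation}
On bad cells this follows from Lemma \ref{cell}(ii). On a good cell that meets the set of integration we have $\rho\ge1/4$, so $\rho|g|^2\ls\rho|\nabla c|^2$.

Let $0\le\Phi\le1$ be Lipschitz, zero on $[\frac34,\frac32]$ and equal to one outside $[\frac12,2]$. Then $\Phi^2\ls H$. If $t\in I_1$, the function $L\psi(y)\Phi(\rb)^2$ is at least $1/2$ at some point, and it tends to zero at infinity. Integrating its derivative in $x_1$, and using \eqref{wts} and \eqref{mid}, we get
\[
1\ls\cG+(L\cG D)^{1/2}\qquad(t\in I_1).
\]
By Lemma \ref{flux} and \eqref{boot}, it follows that
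\begin{equation}\label{meas}
|I_1|\ls A\ell^\beta+A(L\ell^\beta)^{1/2}\ls A\ell^{1-\delta}.
\end{equation}

\medskip\noindent{\bf Step 3.} Let $t\in I_1$. By \eqref{crude},
\[
|\cM[W_y]|\ls\sqrt E\,\ell^{-3/2}+R\sqrt D\,\ell^{-1/2}\ls\ell^{-1}+\varepsilon D+\varepsilon^{-1}\ell^{-1}R^2 .
\]
Since $\gamma>1$, Lemma \ref{cell}(iii) gives $R^2\ls1+(ED)^{1/\gamma}\le C_\varepsilon+\varepsilon^2ED$. Hence $|\cM[W_y]|\le C\varepsilon D+C_\varepsilon\ell^{-1}$ on $I_1$. Together with \eqref{meas}, this finishes the proof.
\end{proof}

We can now close the argument.

\begin{proposition}\label{energy}
There is $C_*\ge1$, depending only on $\gamma$, $\T$ and $|J|$, such that for $\ell_0=C_*(1+E_0)$,
\[
\sup_{[0,T^*)}E+\int_0^{T^*}D\,dt\le MC_*(1+E_0).
\]
\end{proposition}

\begin{proof}
Assume \eqref{boot}. In Lemmas \ref{rey} and \ref{mis}, choose first $\varepsilon$ small and then $C_*$ large. On each dyadic interval we get
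\[
\int_I\big(|\cM[W_y]|+C\cR\big)\,dt\le\frac{c_0}2\int_ID\,dt+CA(2^k\ell_0)^{-\delta}.
\]
The same holds with $T$ replaced by any $t\le T$. Summing over $k$ and using Lemma \ref{en}, we find
\[
E(t)+\frac{c_0}2\int_0^tD\,ds\le M_0\ell_0+CA\ell_0^{-\delta}\qquad(0\le t\le T).
\]
The left side of \eqref{boot} is therefore at most $A/4+CA\ell_0^{-\delta}$, which is at most $A/2$ if $C_*$ is large. Since $E$ is continuous and $E(0)\le A/4$, \eqref{boot} holds for every $T<T^*$.
\end{proof}

From now on $\ell_0$ is fixed as in Proposition \ref{energy}.

\section{Upper and positive lower bounds for the density}

In this section we rule out breakdown in finite time. The first inequality in the proof is the maximum principle of Gu--Huang--Lei \cite{GHL}.

\begin{proposition}\label{glob}
The functions $\rho$, $\rho^{-1}$ and $v$ are bounded on $\Omega\times[0,\min\{T,T^*\})$ for every finite $T$. Consequently $T^*=\infty$.
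\end{proposition}

\begin{proof}
By Lemma \ref{cell}(i), (ii) and \eqref{exps}, $\|\rho\|_{L^\infty}^a\ls1+E+D$. Since $a>\gamma-1$, Proposition \ref{energy} gives
\begin{equation}\label{serrin}
\int_0^{\min\{T,T^*\}}\|\rho\|_{L^\infty}^{\gamma-1}\,dt<\infty .
\end{equation}
Let $\mathcal L=\partial_t+(v-2g)\cdot\nabla-\Delta$. From \eqref{par},
\begin{align*}
\mathcal L\,\tfrac12|v|^2&=-|\nabla v|^2-\gamma\rho^{\gamma-1}v\cdot g,\\
\mathcal L\rho^{\gamma-1}&=-(\gamma-1)\rho^{\gamma-1}\dv v-\gamma(\gamma-1)\rho^{\gamma-1}|g|^2 .
\end{align*}
By Young's inequality, $z=\frac12|v|^2+\rho^{\gamma-1}$ satisfies $\mathcal Lz\le C\rho^{\gamma-1}z$. On compact subintervals of $[0,T^*)$, both $z$ and the drift are bounded, so the maximum principle applies on $\Omega$. With \eqref{serrin}, it bounds $\rho$ and $v$ on the whole interval.

Let $B_0\ge1$ be a bound for $|v|$, and let $\mathcal L_0=\partial_t+v\cdot\nabla-\Delta$. Then
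\begin{align*}
\mathcal L_0(-\log\rho)&=\dv v-|g|^2,\\
\mathcal L_0\,\tfrac12|v|^2&=-|\nabla v|^2+2(g\cdot\nabla v)\cdot v-\gamma\rho^{\gamma-1}v\cdot g .
\end{align*}
With $\varepsilon=(2B_0)^{-2}$ we have $2\varepsilon B_0|g||\nabla v|\le\frac\varepsilon2|\nabla v|^2+\frac12|g|^2$. Hence
\[
\mathcal L_0\Big(-\log\rho+\frac\varepsilon2|v|^2\Big)\le|\dv v|+C|g|-\frac\varepsilon2|\nabla v|^2-\frac12|g|^2\le C .
\]
A second use of the maximum principle bounds $\rho^{-1}$. Lemma \ref{loc} now gives $T^*=\infty$.
\end{proof}

\section{High-order estimates}

The bounds of Section 4 may grow with time. We make them uniform by restarting the solution at times of small dissipation.

\begin{proposition}\label{high}
The functions $\rho$, $\rho^{-1}$ and $v$ are bounded on $\Omega\times[0,\infty)$, and each derivative of $(\rho,v)$ is bounded on $\Omega\times[1,\infty)$.
\end{proposition}

\begin{proof}
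On each cross-section, $\rho^{\gamma/2}$ takes the value $\Sigma$ at some point. By Lemma \ref{gn}, the oscillation of $\rho^{1/4}$ on each cell is at most $CD^{1/4}$. In view of Lemma \ref{cell}(iii), there is $\varepsilon_0>0$ such that $D(t_0)\le\varepsilon_0$ implies
\[
\tfrac12\le\rho(t_0)\le2,\qquad\|w(t_0)\|_{L^6}\ls\|w(t_0)\|_{H^1}\ls1 .
\]
At such a time, $m=\rho V+\rho w$ is bounded in $L^\infty+L^6$, uniformly in $t_0$.

For $0<t\le1$ the heat semigroup on $\Omega$ satisfies $\|e^{t\Delta}\|_{L^6\to L^\infty}\ls t^{-1/4}$ and $\|\nabla e^{t\Delta}\|_{L^\infty\to L^\infty}\ls t^{-1/2}$. Put
\[
n(t)=\sup_{t_0<s\le t}(s-t_0)^{1/4}\|m(s)\|_{L^\infty}.
\]
As long as $t-t_0\le1$ and $1/4\le\rho\le4$ on $[t_0,t]$, Duhamel's formula for \eqref{par} gives
\[
n(t)\le C+C(t-t_0)^{1/4}n(t)^2,\qquad
\|\rho(t)-e^{(t-t_0)\Delta}\rho(t_0)\|_{L^\infty}\le C(t-t_0)^{1/4}n(t).
\]
The function $n$ is continuous and $n(t_0+)=0$. Hence there is $\tau>0$, independent of $t_0$, such that $n\le2C$ and $1/4\le\rho\le4$ on $[t_0,t_0+2\tau]$.

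Since $D$ is integrable on $(0,\infty)$, for every large $t$ there is $t_0\in[t-2\tau,t-\tau]$ with $D(t_0)\le\varepsilon_0$. Thus $\rho$, $\rho^{-1}$ and $m$ are uniformly bounded for large $t$. Proposition \ref{glob} covers the remaining times, and Lemma \ref{loc} bounds the derivatives.
\end{proof}

These bounds turn the integrability of $D$ into pointwise decay.

\begin{proposition}\label{decay}
As $t\to\infty$, $\|(\rho-1,w)(t)\|_{W^{1,\infty}}\to0$ and $\|\nabla v(t)\|_{L^\infty}\to0$.
\end{proposition}

\begin{proof}
By Proposition \ref{high}, the derivatives of $y$ are bounded for $t\ge1$. So $\nabla\rho$ and $\nabla w$ are uniformly Lipschitz on $\Omega\times[1,\infty)$. They are also square integrable there, by Proposition \ref{energy}. Hence they tend to zero uniformly as $t\to\infty$. Since $(\rho-1,w)$ is bounded in $L^2$, it tends to zero uniformly as well. Finally, $|\nabla V|=|J|\rb\,W_y\ls(1+t)^{-1/2}$.
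\end{proof}

\section{Proof of Theorem \ref{main}}

Existence, uniqueness and \eqref{class} follow from Lemma \ref{loc} and Proposition \ref{glob}. Since $u=v-\nabla\log\rho$, Proposition \ref{high} and \eqref{class} give \eqref{unif}.

We next prove \eqref{conv}. By Proposition \ref{decay}, $\|(\rho-1,u-V)\|_{L^\infty}\to0$. It remains to show that the mass coordinate does not shift the layer by an amount comparable to its width. Multiply \eqref{enteq} by $\tanh x_1$:
\[
\int\sech^2x_1\,(v_1\eta+Q-\partial_1\eta)=\frac d{dt}\int\eta\tanh x_1+\int(P\dv'v'+\Xi)\tanh x_1 .
\]
For large $t$ the state $(\rho,v_1)$ is uniformly close to $(1,0)$. Thus Lemma \ref{ent}(iv) applies, and $|\partial_1\eta|\ls(|\rho-1|+|v_1|)\sqrt d$. By Lemmas \ref{ent}(i) and \ref{cell}(iv), Young's inequality and Proposition \ref{energy},
\begin{equation}\label{locdec}
\int_0^\infty\!\!\int\sech^2x_1\,\big((\rho-1)^2+v_1^2\big)\,dt<\infty .
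\end{equation}
Let $X(t)=\frac12\int_\R y(x_1,t)\sech^2x_1\,dx_1$. Then
\[
X'(t)=-\frac12\int(\rho v_1-\partial_1\rho)\sech^2x_1 .
\]
By \eqref{locdec} and Proposition \ref{energy}, $X'\in L^2(0,\infty)$, and so $X(t)=o(\sqrt t)$. Moreover, $\partial_1(y-x_1)=\rb-1$ is bounded in $L^2(\R)$ uniformly in time. Therefore
\[
|y(x_1,t)-x_1-X(t)|\ls1+|x_1|^{1/2}.
\]
It follows that, for every $\xi\in\R$,
\[
W\big(y(2\xi\sqrt t,t),t\big)\to\erf\xi\qquad(t\to\infty).
\]
The left side is increasing in $\xi$ and takes values in $[-1,1]$, so the convergence is uniform in $\xi$. This means that $\|V-u^{\rm vs}\|_{L^\infty}\to0$, and \eqref{conv} follows.

Finally we prove \eqref{expo}. For $2\le j\le N$, let $(\phi,\zeta)=\partial_j(\log\rho,v)$. Differentiating the equations gives
\begin{align*}
\phi_t+(v-2g)\cdot\nabla\phi+\zeta\cdot g+\dv\zeta&=\Delta\phi,\\
\zeta_t+(v-2g)\cdot\nabla\zeta+(\zeta-2\nabla\phi)\cdot\nabla v+\gamma\nabla(\rho^{\gamma-1}\phi)&=\Delta\zeta .
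\end{align*}
Test these with $\gamma\phi$ and $\zeta$. Integrate by parts in the pressure term and in the terms containing $v\cdot\nabla$. Every remaining term then has a coefficient $g$, $\nabla v$ or $\rho^{\gamma-1}-1$, and these tend to zero uniformly by Proposition \ref{decay}. Hence
\[
\frac12\frac d{dt}\int(\gamma\phi^2+|\zeta|^2)+\int(\gamma|\nabla\phi|^2+|\nabla\zeta|^2)\le o(1)\|(\phi,\zeta)\|_{H^1}^2\qquad(t\to\infty).
\]
Since $(\phi,\zeta)$ has zero mean on each cross-section, the Poincar\'e inequality shows that its $L^2$ norm decays exponentially. By interpolation with the bounds of Proposition \ref{high}, so does its $W^{1,\infty}$ norm. As $\partial_j\rho=\rho\phi$ and $\partial_ju=\zeta-\nabla\phi$, we obtain \eqref{expo}. The proof of Theorem \ref{main} is complete.\hfill$\Box$

\end{document}
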